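\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\CH}{\operatorname{CH}}
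\newcommand{\red}{\operatorname{red}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tS}{\widetilde S}
\newcommand{\tGa}{\widetilde\Gamma}

\begin{document}

\title[Finite subgroups and abelian splitting fields]
{Reducing torsors to finite subgroups and splitting them by abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E72, 14L15, 14L30, 20G15}
\keywords{Algebraic group, torsor, reduction of structure, finite group scheme,
torsion prime, Rost invariant, abelian extension}

\begin{abstract}
Let $G$ be a group scheme of finite type over an arbitrary field $k$. We show
that $G$ is affine if and only if it has a finite subgroup $S$ such that
$H^1(R,S)\to H^1(R,G)$ is onto for every semilocal $k$-algebra $R$. This removes
all the hypotheses from a theorem of Chernousov, Gille and Reichstein. For
reductive groups we construct a much smaller $S$ than was known, determine
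the best possible exponent of its toral part for the normalizer of a maximal
torus in each split adjoint simple group, and decide when $S$ can be smooth in the split case.

As an application, let $k$ be algebraically closed of characteristic zero, and let
$G$ be a connected linear group with no factor of type $E_8$ or $D_r$, $r\ge 8$. We prove that
every $G$-torsor over a field containing $k$ is split by an abelian extension.
This answers a question going back to Tits for these groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result is the following theorem. Its proof occupies
Sections~\ref{sect.torus} and~\ref{sect.main}.

\begin{thm}\label{thm.main}
Let $G$ be a group scheme of finite type over a field $k$. The following
conditions are equivalent.

\smallskip
(a) $G$ is affine.

\smallskip
(b) There is a finite $k$-subgroup $S\subset G$ such that
$H^1(R,S)\lra H^1(R,G)$ is surjective for every semilocal $k$-algebra $R$.

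\smallskip
(c) There is a finite $k$-subgroup $S\subset G$ such that
$H^1(K,S)\lra H^1(K,G)$ is surjective for every field $K$ containing $k$.
\end{thm}

The field $k$ is arbitrary, and $G$ need not be smooth, connected or reductive.
Subgroups are closed subgroup schemes, and $H^1$ classifies fppf torsors. We call
a subgroup $S$, finite or not, \emph{sufficient} for $G$ if it has the surjectivity property in (b),
and \emph{sufficient over fields} if it has the one in (c).

Chernousov, Gille and Reichstein \cite[Theorem 1.1]{cgr1} proved (c) for linear
groups in three cases: $k$ is algebraically closed of characteristic zero;
$\Char(k)=0$ and $G$ is connected; $G$ is connected and reductive. The first case
also follows from work of Bogomolov; see \cite[Lemma 7.3]{cs}. In \cite{cgr2} they
treated connected reductive groups over semilocal rings, and groups with reductive
identity component over algebraically closed fields. Further disconnected cases
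are due to Lucchini Arteche \cite[Corollaire 18]{la}, with restrictions in
positive characteristic, and to Gille and Parimala \cite[\S3]{gp}. The main new
features of Theorem~\ref{thm.main} are that it covers all affine groups in positive
characteristic, over imperfect fields as well, and that it gives a converse.

The reductive case rests on an explicit construction, which works over a
semilocal base. We write $T[m]$ for the $m$-torsion subgroup of a torus $T$.

\begin{thm}\label{thm.red}
Let $k$ be a connected semilocal ring and $G$ a smooth affine $k$-group scheme such that
$G^0$ is reductive and $G/G^0$ is finite \'etale. Let $T$ be a maximal torus of $G^0$,
split by a finite \'etale $k$-algebra of degree $d\ge1$. Set $N=N_G(T)$, $W=N/T$ and
$n=|W|$. Then $N$ has a finite flat subgroup $S$, which is an extension of $W$ by $T[nd]$
and is sufficient for both $N$ and $G$.
\end{thm}

Over an algebraically closed field our $S$ has order $n^{r+1}$, where $r=\dim T$. The
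subgroup of \cite{cgr2} is an extension of $W$ by $T[n^2]$ and has order $n^{2r+1}$.
The exponent $n$ had been claimed earlier, but was replaced by $n^2$ because of an error
in the argument; see \cite[\S4]{cgr2}. Theorem~\ref{thm.red} restores it. In
Section~\ref{sect.opt} we show that $n$ cannot be lowered in general, and we find the exact
exponent for each Dynkin type.

\begin{thm}\label{thm.opt}
Let $k$ be a field.

\smallskip
(a) Let $W$ be any finite group, $T=\Gm^W/\Gm$ and $G=T\rtimes W$. If a finite subgroup
$S$ is sufficient over fields for $G$, then $|W|$ divides the exponent of $S\cap T$.

\smallskip
(b) Let $G$ be a split adjoint simple group, $T$ a split maximal torus, $N=N_G(T)$ and $W=N/T$.
Define $m$ by the table
\[
\begin{array}{c|ccccccccc}
\text{type}&A_r&B_r\,(r\ge2)&C_r\,(r\ge3)&D_r\,(r\ge4)&G_2&F_4&E_6&E_7&E_8\\ \hline
m&r+1&2&4&4&6&12&6&12&60
\end{array}
\]
Then $N$ contains an extension of $W$ by $T[m]$ which is sufficient for both $N$ and $G$.

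\smallskip
(c) In the setting of (b), if a finite subgroup $S\subset N$ is sufficient over fields
for $N$, then $m$ divides the exponent of $S\cap T$.
\end{thm}

For $E_8$, for example, the order drops from $|W|^{17}$ to $60^8|W|$. Part (c) concerns
$N$. We do not determine the smallest sufficient subgroup of $G$ itself; see
Remark~\ref{rem.small}.

Reichstein and Vistoli \cite[Corollary 5]{rv} showed that $S$ cannot be smooth if the
characteristic is a torsion prime of $G$. In Section~\ref{sect.smooth} we prove the
converse.

\begin{thm}\label{thm.smooth}
Let $G$ be a split connected reductive group over a field of characteristic $p>0$. Then
$G$ has a smooth finite subgroup which is sufficient over fields if and only if $p$ is not
a torsion prime of $G$.
\end{thm}

Our last result concerns the question behind \cite{cgr1}, which originates in
the work of Tits \cite{tits}.

\begin{problem}[{\cite[Problem 1.2(i)]{cgr1}}]\label{prob.tits}
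Let $k$ be algebraically closed of characteristic zero and let $G$ be a connected linear
$k$-group. Does every $G$-torsor over a field $K\supset k$ become trivial over some finite abelian
extension of $K$?
\end{problem}

Tits \cite[Th\'eor\`eme 2]{tits} found a \emph{solvable} splitting extension for every almost
simple group not of type $E_8$. By \cite[Theorem 1.3]{cgr1}, if $K/k$ is finitely generated,
a suitable abelian extension makes the torsor extend to a projective variety.
In Section~\ref{sect.ab} we make it trivial, except in the following types.

\begin{thm}\label{thm.ab}
Problem~\ref{prob.tits} has a positive answer if $G$ has no simple factor of type $E_8$ or
of type $D_r$ with $r\ge8$.
\end{thm}

The substance of this theorem lies in the adjoint groups of types $E_6$, $E_7$ and
$D_4,\dots,D_7$. There the natural approach takes two steps: first kill the Tits class,
then kill the Rost invariant. The Rost invariant is defined only after the first step, so
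this gives a metabelian extension. Using reduction to a finite subgroup, we show that an
abelian one is enough. We do not settle Problem~\ref{prob.tits} in the excluded types.

\section{Preliminaries}\label{sect.prel}

Let $E$ be a right $G$-torsor over $R$. If $G$ acts on $V$, we write
${}^EV=(E\times V)/G$ for the twist of $V$ by $E$. Recall that $E$ reduces to a subgroup $S$
if and only if $E/S={}^E(G/S)$ has an $R$-point; see \cite[III, \S4, 4.6]{dg}. The two parts
of the next lemma apply equally to sufficiency over fields.

\begin{lem}\label{lem.basic}
Let $H\subset S$ be subgroups of $G$.

\smallskip
(a) If $S$ is sufficient for $G$ and $H$ is sufficient for $S$, then $H$ is sufficient for $G$.

\smallskip
(b) Suppose $H$ is normal in $G$. Then $E$ reduces to $S$ if and only if $E/H$ reduces to $S/H$.
In particular, if $S/H$ is sufficient for $G/H$, then $S$ is sufficient for $G$.
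\end{lem}

\begin{proof}
Part (a) is clear, and (b) follows from $E/S=(E/H)/(S/H)$.
\end{proof}

We will also need the following theorem of Brion \cite[Theorem 1.1]{brion}.

\begin{thm}\label{thm.brion}
Let $G$ be a group scheme of finite type over a field, and $H$ a normal subgroup such that $G/H$
is finite. Then $G=HS$ for some finite subgroup $S$.
\end{thm}

\section{Proof of Theorem~\ref{thm.red}}\label{sect.torus}

Let $k$ be a connected semilocal ring and let
\[ 1\lra T\lra N\lra W\lra 1 \]
be an extension of a finite \'etale group by a torus. In \cite{cgr1,cgr2} the subgroup $S$
is chosen first, and two obstructions are then killed by restriction and corestriction.
We will instead build the norm map into the definition of $S$.

By a \emph{monomial datum} we mean

\smallskip
(i) a finite \'etale $k$-scheme $\Omega$ with an action of $W$,

(ii) an $N$-equivariant line bundle $\cL$ on $\Omega$, and

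(iii) a $W$-equivariant homomorphism $\nu\colon P\to T$, where $P=R_{\Omega/k}(\Gm)$.

\smallskip\noindent
Since $T$ acts trivially on $\Omega$, it acts on $\cL$ through a $W$-equivariant homomorphism
$\lambda\colon T\to P$. Set $\theta=\nu\circ\lambda$. Over a geometric point of $\Spec k$, the maps
$\lambda$ and $\nu$ are given by families of characters $\lambda_\omega$ and cocharacters
$y_\omega$ of $T$, indexed by the points $\omega$ of $\Omega$. On cocharacters,
\begin{equation}\label{e.theta}
\theta(x)=\sum_{\omega\in\Omega}\langle\lambda_\omega,x\rangle\,y_\omega .
\end{equation}

\begin{prop}\label{prop.datum}
If $\theta$ is an isogeny, then $N$ has a finite flat sufficient subgroup $S$ which is an
extension of $W$ by $\ker\theta$.
\end{prop}

\begin{proof}
Let $Z$ be the $k$-scheme of nowhere vanishing sections of $\cL$. It is a $P$-torsor, and $N$ acts
on it compatibly with its action on $P$. Let $V$ be the $T$-torsor obtained from $Z$ by
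pushing out along $\nu$. As $\nu$ is equivariant, $N$ acts on $V$ and the map $Z\to V$ is
$N$-equivariant. An element $t$ of the subgroup $T\subset N$ acts on $V$ as translation by
$\theta(t)$.

The scheme $\Omega$ is semilocal, so $\cL$ is trivial and $Z(k)\ne\emptyset$. Choose $v\in V(k)$
and let $S$ be its stabilizer in $N$. Since $\theta$ is an fppf epimorphism, $T$ acts transitively
on $V$. Hence $V=N/S$, $N=TS$ and $S\cap T=\ker\theta$. Thus $S\to W$ is a torsor under
$\ker\theta$, and $S$ is finite and flat.

Now let $E$ be an $N$-torsor over a semilocal $k$-algebra $R$. The twist ${}^EZ$ is the scheme of
nowhere vanishing sections of the line bundle ${}^E\cL$ on ${}^E\Omega$. The scheme ${}^E\Omega$ is
finite over $R$, hence semilocal, so this line bundle is trivial. Therefore ${}^EZ$ has an $R$-point,
and so does ${}^EV=E/S$.
\end{proof}

We can now prove Theorem~\ref{thm.red}. Maximal tori of $G^0$ are conjugate locally for the
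\'etale topology. So $W$ is an extension of $G/G^0$ by the Weyl group of $G^0$, and is finite \'etale.
For the same reason, if $E$ is a $G$-torsor over $R$, then $E/N$ is the scheme of maximal tori of
the reductive $R$-group ${}^E(G^0)$. By Grothendieck's theorem \cite[XIV.3.20]{sga3}, a reductive
group over a semilocal ring has a maximal torus. Hence $N$ is sufficient for $G$, and it
remains to find a datum with $\theta=nd$.

Let $k'/k$ be a finite \'etale algebra of degree $d$ splitting $T$. Choose a basis $\chi_1,\dots,\chi_r$
of the characters of $T_{k'}$, with dual basis $x_1,\dots,x_r$. For each $j$ let $\Omega_j=W_{k'}$, viewed
as a $k$-scheme on which $W$ acts by left translations. Let $\cL_j$ be the quotient of
$N_{k'}\times\bbA^1$ by the relation $(gt,a)\sim(g,\chi_j(t)a)$, $t\in T$. Then $T$ acts on the fiber
of $\cL_j$ over $w$ by the character $w\chi_j$. The rule $w\mapsto wx_j$ defines a cocharacter of $T$
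over $\Omega_j$. Taking its Weil restriction and composing with the norm, we obtain an equivariant map
\[ \nu_j\colon R_{\Omega_j/k}(\Gm)\lra R_{\Omega_j/k}(T)\lra T . \]
Let $(\Omega,\cL,\nu)$ be the disjoint union of these $r$ data. For each of the $nd$ geometric points
of $W_{k'}$, the corresponding $r$ terms of \eqref{e.theta} involve a pair of dual bases, so they add
up to $x$. Thus $\theta=nd$. \qed

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

In this section $k$ is a field. Since $S$ is allowed to be non-smooth, we may divide $G$ by a
Frobenius kernel. This is a standard device, also used in \cite{brion}.

\begin{lem}\label{lem.frob}
Every affine $k$-group $G$ of finite type has a finite normal subgroup $I$ such that $G/I$ is smooth and its
geometric unipotent radical is defined and split over $k$.
\end{lem}

\begin{proof}
In characteristic zero take $I=1$. Let $\Char(k)=p>0$. The quotient of $G$ by a large Frobenius
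kernel is smooth \cite[VII$_A$.8.3]{sga3}, so we may assume that $G$ is smooth. The unipotent radical is
defined and split over the perfect closure of $k$, hence over $k^{1/p^e}$ for some $e$. The quotient of
$G$ by its $e$th Frobenius kernel is $G^{(p^e)}$. This is the base change of $G_{k^{1/p^e}}$ along the
isomorphism $k^{1/p^e}\to k$, $a\mapsto a^{p^e}$, so it has the required property.
\end{proof}

In characteristic $p$ a finite group may act non-linearly on a vector group. The next lemma
shows that this causes no trouble.

\begin{lem}\label{lem.unip}
Let a finite \'etale $k$-group $W$ act on a commutative split unipotent $k$-group $U$. Then
$H^1(R,{}^YU)=0$ for every $k$-algebra $R$ and every $W$-torsor $Y$ over $R$.
\end{lem}

\begin{proof}
If $\Char(k)=0$, set $k_1=k$ and $W_1=1$. If $\Char(k)=p$, the number of Sylow $p$-subgroups of $W(k_s)$
is prime to $p$. So one of them, $W_1$, is defined over a separable extension $k_1/k$ of degree
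prime to $p$. In both cases $X=Y_{k_1}/W_1$ is finite \'etale over $R$, of degree invertible in $k$.
Multiplication by this degree is an automorphism of $U$. By restriction and corestriction, it is enough to
show that $H^1(X,{}^YU)=0$.

Set $U_0=U_{k_1}$, and let $U_{i+1}$ be the sum of the subgroups $(w-1)U_i$, $w\in W_1(k_s)$. These
are $W_1$-stable smooth connected $k_1$-subgroups. Over $k_s$, the group $U_{i+1}$ is a quotient of a
power of $U_i$, so all $U_i$ are split over $k_s$. Hence they are split over $k_1$
\cite[Theorem B.3.4]{cgp}. Moreover $U_i=0$ for large $i$. This is clear in characteristic zero. In
characteristic $p$ it holds because $U$ is killed by some $p^j$ and the augmentation ideal of
$(\bbZ/p^j)[W_1(k_s)]$ is nilpotent.

Over $X$ the torsor $Y$ reduces to $W_1$, which acts trivially on each $U_i/U_{i+1}$. Therefore
$({}^YU)_X$ is a successive extension of copies of $\mathbb G_a$. As $X$ is affine, the lemma follows.
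\end{proof}

\noindent{\it Proof that} (a) $\Rightarrow$ (b).
We use induction on $\dim G$. If $\dim G=0$, take $S=G$. By Lemmas~\ref{lem.basic}(b)
and~\ref{lem.frob}, we may assume that $G$ is smooth and that its geometric unipotent radical is a split
$k$-subgroup $U$.

Suppose $G$ has a normal subgroup $H$ with $0<\dim H<\dim G$. By induction $G/H$ has a finite sufficient
subgroup. Its preimage in $G$ is sufficient and has dimension $\dim H$, so the induction hypothesis
applies to it too. We are then done by Lemma~\ref{lem.basic}(a). If there is no such $H$, two cases remain.

\smallskip
{\it Case $1$: $U=1$.} Then $G^0$ is reductive, and Theorem~\ref{thm.red} applies.

\smallskip
{\it Case $2$: $U=G^0$.} The normal subgroup $[U,U]$ is smooth, connected and of dimension less than
$\dim G$, so it is trivial. By Theorem~\ref{thm.brion}, $G=US$ with $S$ finite. The subgroup $U\cap S$
is normalized by $S$ and centralized by $U$, so it is normal in $G$. Dividing by it, we may assume that
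$G=U\rtimes S$. Here $U$ is still split, and $S\simeq G/G^0$ is \'etale. For a $G$-torsor $E$ over $R$,
the quotient $E/S$ is a torsor under the twist of $U$ by the $S$-torsor $E/U$. It has an $R$-point by
Lemma~\ref{lem.unip}.

\medskip
The implication (b) $\Rightarrow$ (c) is obvious.

\medskip
\noindent{\it Proof that} (c) $\Rightarrow$ (a).
We may assume that $k$ is algebraically closed. Suppose $G$ is not affine. By Chevalley's theorem,
$G_{\red}$ has a smooth connected affine normal subgroup $L$ such that $G_{\red}/L$ is proper, and its identity
component is a non-zero abelian variety. Choose a prime $\ell\ne\Char(k)$ not dividing the order of $S$, and a
subgroup of order $\ell$ in $G_{\red}/L$. Applying Theorem~\ref{thm.brion} to its preimage, we find a cyclic
group $C\subset G(k)$ of $\ell$-power order $q$ which is not contained in $L$.

Let $K=k((t))$ and $K'=k((t^{1/q}))$, and identify $\Gal(K'/K)$ with $C$. Let $E$ be the induced $G$-torsor
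over $K$. Since $E$ reduces to $S$, it has a point over a finite extension $F/K$ of degree prime to $\ell$.
Then $F'=K'\otimes_KF$ is a complete discretely valued field with residue field $k$, and there is a
$C$-equivariant morphism $\Spec F'\to G$, where $C$ acts on $G$ by translations. It factors through $G_{\red}$.
The composite $\Spec F'\to G_{\red}/L$ extends to the valuation ring of $F'$, and the image of the closed point is
fixed by $C$. But a non-trivial translation has no fixed points. This contradiction completes the proof of
Theorem~\ref{thm.main}. \qed

\section{Proof of Theorem~\ref{thm.opt}}\label{sect.opt}

We write $X^*$ and $X_*$ for the character and cocharacter lattices of $T$, and follow Bourbaki's notation
for root systems.

\medskip
\noindent{\it Proof of part} (b).
Let $\lambda\in X^*$, and let $y\in X_*$ be fixed by the stabilizer $W_\lambda$ of $\lambda$. The group $W_\lambda$
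is the Weyl group of the Levi subgroup whose coroots are those orthogonal to $\lambda$, and $\lambda$ extends to a
character of this Levi subgroup. In particular, $\lambda$ extends to the preimage $N_\lambda$ of $W_\lambda$ in $N$.
We obtain a monomial datum with
\[ \Omega=W/W_\lambda,\qquad \cL=N\times^{N_\lambda}\bbA^1,\qquad \lambda_w=w\lambda,\qquad y_w=wy . \]
The endomorphism $\theta$ of $X_*$ commutes with $W$, so it is a scalar. Taking traces in \eqref{e.theta} gives
\[ \theta=|W\lambda|\cdot\langle\lambda,y\rangle/r . \]
We can take disjoint unions of data, and replace $\nu$ by its inverse. Hence the integers which occur as $\theta$
form a subgroup of $\bbZ$. By Proposition~\ref{prop.datum} and Theorem~\ref{thm.red}, it is enough to see that
this subgroup contains $m$.

In type $A_r$ the pair $(\lambda,y)=(\varepsilon_1-\varepsilon_2,\varepsilon_1)$ gives $r+1$. In type $B_r$ the
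pair $(\varepsilon_1,\varepsilon_1)$ gives $2$. In types $C_r$ and $D_r$ the pair $(2\varepsilon_1,\varepsilon_1)$
gives $4$. For a long root $\alpha$, the pair $(\alpha,\alpha^\vee)$ gives $6$, $12$, $24$, $36$ and $60$ in types
$G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ respectively. Finally, $(3\varpi_1,\varpi_1^\vee)$ gives $27\cdot4/6=18$ in
type $E_6$, and $(2\varpi_7,\varpi_7^\vee)$ gives $56\cdot3/7=24$ in type $E_7$. Since $24-18=6$ and $36-24=12$,
part (b) follows. \qed

\medskip
For the lower bounds we may assume that $k$ is algebraically closed. They come from a converse to
Proposition~\ref{prop.datum}. It is close in spirit to Merkurjev's description \cite{merk} of the period of a
generic torsor under a torus.

\begin{prop}\label{prop.conv}
Let $N$ be an extension of a finite group $W$ by a torus $T$, over an algebraically closed field. Suppose a finite
subgroup $S\subset N$ is sufficient over fields and $S\cap T\subset T[e]$. Then there are a finite $W$-set $\Omega$
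and equivariant families $\lambda_\omega\in X^*$, $y_\omega\in X_*$ such that
\begin{equation}\label{e.conv}
ex=\sum_{\omega\in\Omega}\langle\lambda_\omega,x\rangle\,y_\omega\qquad\text{for all }x\in X_* .
\end{equation}
Consequently $e$ kills $H^1(W_1,X_*)$ and $H^1(W_1,X^*)$ for every subgroup $W_1\subset W$.
\end{prop}

\begin{proof}
Embed $N$ in $\GL_s$ and let it act on the space $M$ of $s\times s$ matrices by left multiplication. The generic
fiber of $\GL_s\to N\backslash\GL_s$ reduces to $S$, so there is an $N$-equivariant rational map
$f\colon M\dashrightarrow N/S$. It is dominant, so $N/S$ is irreducible and $N=TS$. Thus $S\cap T$ is normal in $N$,
and we may identify $N/S$ with the torus $T'=T/(S\cap T)$. Under this identification, an element $g\in N(k)$ with
image $w\in W$ acts by $t'\mapsto c_g\cdot w(t')$, for some $c_g\in T'(k)$.

Let $\Omega$ be the finite set of irreducible hypersurfaces in $M$ along which $\chi\circ f$ has a zero or a pole,
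for some character $\chi$ of $T'$. Let $f_\omega$ be an irreducible equation of $\omega$. Define a cocharacter
$y'_\omega$ of $T'$ by $\langle\chi,y'_\omega\rangle=\operatorname{ord}_\omega(\chi\circ f)$. Since $k[M]$ is factorial
with unit group $k^*$,
\begin{equation}\label{e.f}
f=c\cdot\prod_{\omega\in\Omega}y'_\omega(f_\omega)\qquad\text{for some }c\in T'(k).
\end{equation}
The equivariance of $f$ shows that $N(k)$ permutes $\Omega$ and that $y'_{g\omega}=wy'_\omega$. The connected group $T$
fixes each $\omega$, so $f_\omega(tz)=\lambda_\omega(t)f_\omega(z)$ for some $\lambda_\omega\in X^*$, and
$\lambda_{g\omega}=w\lambda_\omega$. By \eqref{e.f} and the $T$-equivariance of $f$, the projection $T\to T'$ is
$t\mapsto\prod y'_\omega(\lambda_\omega(t))$. Multiplication by $e$ on $T$ factors as this projection followed by an
equivariant map $T'\to T$. Taking for $y_\omega$ the image of $y'_\omega$, we obtain \eqref{e.conv}.

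Thus multiplication by $e$ on $X_*$, and dually on $X^*$, factors through the permutation module $\bbZ[\Omega]$.
The last assertion follows, since $H^1(W_1,\bbZ[\Omega])=0$.
\end{proof}

\noindent{\it Proof of parts} (a) {\it and} (c).
Let $e$ be the exponent of $S\cap T$. In (a), the lattice $X^*$ is the augmentation ideal of $\bbZ[W]$, so
$H^1(W,X^*)=\bbZ/|W|$ and $|W|$ divides $e$. For (c) we consider three cases.

\smallskip
{\it Case $1$: type $A_r$.} The sequence $0\to X^*\to\bbZ^{r+1}\to\bbZ\to0$ gives $H^1(W,X^*)=\bbZ/(r+1)$.

\smallskip
{\it Case $2$: type $B_r$ and the exceptional types.} Write the highest root as $\alpha_0=\sum n_i\alpha_i$. In these
types $m$ is the least common multiple of the $n_i$. Fix $i$, and let $W_1$ be generated by the reflections in
$\alpha_0$ and in the simple roots other than $\alpha_i$. It fixes no non-zero vector, so
$H^1(W_1,X_*)=(X_*\otimes\QZ)^{W_1}$. This group contains the class of $\varpi_i^\vee/n_i$, which has order $n_i$.
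Hence $n_i$ divides $e$.

\smallskip
{\it Case $3$: types $C_r$ and $D_r$.} Here $X^*$ consists of the vectors in $\bbZ^r$ with even coordinate sum, and
$X_*=\bbZ^r\cup(\frac12+\bbZ)^r$. Taking $x=\varepsilon_1$ in \eqref{e.conv} and comparing first coordinates, we get
$e=\sum_\omega\lambda_{\omega,1}\,y_{\omega,1}$. Let $\Delta\subset W$ be the group of sign changes; its order is
divisible by $8$. The summand is constant on each $\Delta$-orbit in $\Omega$. We claim that the orbit of any $\omega$
contributes a multiple of $4$. We may assume $\lambda_{\omega,1}\ne0$.

If $y_\omega\notin\bbZ^r$, then the orbit is free and the summand lies in $\frac12\bbZ$. If $y_\omega\in\bbZ^r$ and
$\lambda_\omega$ has a second non-zero coordinate, then the size of the orbit is divisible by $4$. In the remaining
case $y_\omega\in\bbZ^r$, and both $\lambda_{\omega,1}$ and the size of the orbit are even. This proves the claim, and
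Theorem~\ref{thm.opt} with it. \qed

\begin{remark}\label{rem.small}
A subgroup may be sufficient for $G$ without being sufficient for $N$. For instance, $(\bbZ/2)^3$ is sufficient over
fields for $G_2$ when $\Char(k)\ne2$. Finding the smallest such subgroup in general includes Albert's cyclicity
problem. Indeed, for a prime $\ell$, the non-toral subgroup $(\bbZ/\ell)^2$ of $\PGL_\ell(\mathbb C)$ is sufficient over
fields exactly when every central simple algebra of degree $\ell$ over a field containing $\mathbb C$ is cyclic.
\end{remark}

\section{Proof of Theorem~\ref{thm.smooth}}\label{sect.smooth}

The ``only if'' part is \cite[Corollary 5(b)]{rv}, applied over the algebraic closure. Recall from \cite{steinberg}
that $p$ is a torsion prime of $G$ precisely when it divides the order of the fundamental group of $[G,G]$, or $G$ has a
simple factor of one of the following types: any type other than $A_r$ and $C_r$, for $p=2$; $F_4$, $E_6$, $E_7$ or $E_8$,
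for $p=3$; $E_8$, for $p=5$. (We count $B_2$ as $C_2$.) Assume that $p$ is not a torsion prime. In this section
``sufficient'' means ``sufficient over fields''.

The quotient $G/[G,G]$ is a split torus, so $[G,G]$ is sufficient and we may assume that $G$ is semisimple. Let $\tG$ be
its simply connected cover and $Z'$ the prime-to-$p$ part of the center of $\tG$. Then $G$ maps onto $\tG/Z'$ with \'etale
kernel, and $\tG/Z'$ is a direct product of almost simple groups. By Lemma~\ref{lem.basic}(b), we may therefore assume that
$G$ is almost simple, that its fundamental group has order prime to $p$, and that its center has $p$-power order.

\smallskip
{\it Case $1$: the center is trivial.} Then the integer $m$ of Theorem~\ref{thm.opt} is prime to $p$, unless $G=G_2$ and
$p=3$. If $m$ is prime to $p$, the subgroup given by Theorem~\ref{thm.opt}(b) is \'etale. If $G=G_2$ and $p=3$, then
$(\bbZ/2)^3$ is sufficient, because every octonion algebra is obtained by applying the Cayley--Dickson process three times.

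\smallskip
{\it Case $2$: the center is non-trivial.} By the above list, either $G$ is a symplectic group, and we take $S=1$, or
$G=\SL_{qs}/\mu_s$, where $q$ is a power of $p$ and $s$ is prime to $p$. In the latter situation, embed
$\PGL_s=\SL_s/\mu_s$ in $G$ by $g\mapsto g\otimes1_q$. In view of Case 1, it is enough to show that $\PGL_s$ is sufficient.

A $G$-torsor $E$ over a field $K$ determines a central simple algebra $A$ of degree $qs$ whose period divides $s$. The index of $A$
is prime to $p$, so $A\simeq M_q(B)$ with $\deg B=s$. Let $E_0$ be the $G$-torsor induced by $B$. Then $E$ and $E_0$ have the
same image in $H^1(K,\PGL_{qs})$. After twisting by $E_0$, the class of $E$ thus comes from the center $\mu_q$ of
${}^{E_0}G=\SL_1(A)/\mu_s$. The inclusion of this center factors through $\SL_1(A)$, and the map
\[ K^*/K^{*q}=H^1(K,\mu_q)\lra H^1(K,\SL_1(A))=K^*/\operatorname{Nrd}(A^*) \]
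is given by $a\mapsto a^s$. It is trivial, since $a^s$ is a reduced norm from $B$. Hence $E\simeq E_0$. \qed

\section{Proof of Theorem~\ref{thm.ab}}\label{sect.ab}

From now on $k$ is algebraically closed of characteristic zero. We fix a compatible system of roots of unity and omit Tate
twists. Let $K\supset k$ be a field and $K_{ab}$ its maximal abelian extension. Set
\[ \Gamma=\Gal(\overline K/K),\qquad \Gamma'=\Gal(\overline K/K_{ab}),\qquad A=\Gamma/\Gamma' . \]
Each $a\in K^*$ has a Kummer character $\chi_a\colon A\to\Zh$. All cochains below are continuous and normalized. We call a
cochain \emph{abelian} if it is inflated from $A$. An abelian cochain of positive degree vanishes identically on $\Gamma'$.

The norm residue theorem \cite{ms,voev} says that symbols induce isomorphisms $K_n^M(K)/N\simeq H^n(\Gamma,\bbZ/N)$, and hence
$K_n^M(K)\otimes\QZ\simeq H^n(\Gamma,\QZ)$. In particular, every class of positive degree with these coefficients dies on $\Gamma'$.

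Let $\tG$ be a simply connected almost simple $k$-group with center $Z$. For a field $F\supset k$, let
\[ r_{\tG}\colon H^1(F,\tG)\lra H^3(F,\QZ) \]
be the Rost invariant; see \cite[Part II]{gms}. Our reason for passing to a finite subgroup is that $r_{\tG}$ is then given by a
class in group cohomology. This is a known consequence of Bloch--Ogus theory (cf.\ \cite{peyre}); we recall the argument.

\begin{lem}\label{lem.rho}
Let $\tS\subset\tG$ be a finite subgroup. There is a class $\rho\in H^3(\tS,\QZ)$ such that $r_{\tG}(\psi)=\psi^*\rho$ for every
field $F\supset k$ and every continuous homomorphism $\psi\colon\Gal(\overline F/F)\to\tS$.
\end{lem}

\begin{proof}
Let $U$ be an invariant open subset of a linear representation of $\tS$, on which $\tS$ acts freely, and whose complement has
codimension at least $3$. Set $Y=U/\tS$. Then $H^3_{\text{\'et}}(Y,\QZ)=H^3(\tS,\QZ)$. Moreover $\CH^2(Y)$ is torsion, because
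$\CH^2(U)=0$. The Bloch--Ogus spectral sequence \cite{bo} gives an exact sequence
\[ H^3_{\text{\'et}}(Y,\QZ)\lra H^0(Y,\cH^3(\QZ))\lra\CH^2(Y)\otimes\QZ=0 . \]
The Rost invariant of the generic fiber of $U\to Y$ is unramified on $Y$, so it comes from some $\rho$. Two cohomological invariants
which agree on a versal torsor are equal. For these last two facts see \cite[Part I, Theorems 11.7 and 12.3]{gms}.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{prop.rost}
For every $\alpha\in H^1(K,\tG/Z)$, the class $\alpha_{K_{ab}}$ lifts to an element of $H^1(K_{ab},\tG)$ with trivial Rost invariant.
\end{prop}

\begin{proof}
By Theorem~\ref{thm.main}, $\alpha$ is represented by a homomorphism $\phi\colon\Gamma\to S$, where $S\subset\tG/Z$ is finite. Let $\tS$ be
the preimage of $S$ in $\tG$, and take $\rho$ as in Lemma~\ref{lem.rho}.

\smallskip
{\it Step $1$: the lift.} The group $Z$ is a product of $s\le2$ cyclic groups. Write it accordingly as a quotient of $C=\Zh^s$.
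The pull-back of $\tS\to S$ along $\phi$ has a class in $H^2(\Gamma,Z)$. By the norm residue theorem, this class is the image of a
cocycle $w=(w_1,\dots,w_s)$ with values in $C$, where each $w_i$ is a finite sum of cup products $\chi_a\cup\chi_b$. Let
$\tGa=C\times\Gamma$ be the central extension with multiplication
\[ (c,\gamma)(c',\gamma')=(c+c'+w(\gamma,\gamma'),\gamma\gamma') . \]
Then $\phi$ lifts to a homomorphism $\Phi\colon\tGa\to\tS$ which maps $C$ to $Z$. Since $w$ is abelian, $\{0\}\times\Gamma'$ is a subgroup
of $\tGa$; we identify it with $\Gamma'$. The restriction of $\Phi$ to $\Gamma'$ is a lift of $\alpha_{K_{ab}}$. It remains to show that
\[ \xi=\Phi^*\rho\in H^3(\tGa,\QZ) \]
vanishes on $\Gamma'$.

\smallskip
{\it Step $2$: the filtration of $\xi$.} Consider the Hochschild--Serre spectral sequence \cite{hs}
\[ E_2^{ij}=H^i(\Gamma,H^j(C,\QZ))\ \Rightarrow\ H^{i+j}(\tGa,\QZ), \]
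and let $F^\bullet$ be the associated filtration. We claim that $\xi\in F^2$. As $s\le2$, we have $E_2^{0,3}=0$, so $\xi\in F^1$. The image of
$\xi$ in $E_\infty^{1,2}\subset\Hom(\Gamma,H^2(C,\QZ))$ is a homomorphism, and we must show that it kills every $\gamma\in\Gamma$.

Pull $\tGa$ back along the map $\Zh\to\Gamma$, $1\mapsto\gamma$. We obtain a group isomorphic to $\Zh^{s+1}$, which is the absolute Galois group of
$k((t_0))\cdots((t_s))$. Its image under $\Phi$ is contained in the group generated by $Z$ and one semisimple element, hence in a maximal torus of $\tG$.
The corresponding $\tG$-torsor is therefore trivial. By Lemma~\ref{lem.rho}, $\xi$ pulls back to zero on $\Zh^{s+1}$. The claim now follows from
the functoriality of the spectral sequence.

Define $1$-cochains on $\tGa$ by $\epsilon_i(c,\gamma)=-c_i$. They satisfy $d\epsilon_i=w_i$, and their restrictions to $C$ form a basis of
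$\Hom(C,\Zh)$. The image of $\xi$ in $E_\infty^{2,1}$ is thus represented by an element $\sum\epsilon_i|_C\otimes u_i$ of $E_2^{2,1}$, with
$u_i\in H^2(\Gamma,\QZ)$. This element is killed by $d_2$, that is,
\begin{equation}\label{e.d2}
\sum_i w_i\cup u_i=0\qquad\text{in }H^4(\Gamma,\QZ).
\end{equation}

\smallskip
{\it Step $3$: an explicit cocycle.} Represent each $u_i$ by an abelian cocycle which is a $\QZ$-linear combination of products
$\chi_a\cup\chi_b$. The left side of \eqref{e.d2} is then the image of an element of $(K^*)^{\otimes4}\otimes\QZ$. By the norm residue theorem in
degree $4$, this element is a sum of Steinberg relations. Since $H^*(A)$ is graded commutative, we obtain an identity of cochains
\[ \sum_i w_i\cup u_i=\sum_j\chi_{x_j}\cup\chi_{1-x_j}\cup b_j+d\eta . \]
Here $x_j\in K\setminus\{0,1\}$, the $b_j$ are abelian $2$-cocycles, and $\eta$ is an abelian $3$-cochain, all with values in $\QZ$. Choose an
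integer $N\ge1$ killing all values of the $b_j$. The symbols $\{x_j,1-x_j\}$ vanish, so there are $1$-cochains $\ell_j\colon\Gamma\to\bbZ/N$ with
$d\ell_j=\chi_{x_j}\cup\chi_{1-x_j}$ modulo $N$. Then
\[ \xi_0=\sum_i\epsilon_i\cup u_i-\sum_j\ell_j\cup b_j-\eta \]
is a cocycle on $\tGa$. Each of its terms has an abelian factor of positive degree, so $\xi_0$ vanishes on $\Gamma'$.

The terms $\ell_j\cup b_j$ and $\eta$ are inflated from $\Gamma$. By the multiplicativity of the Hochschild--Serre filtration, the class of $\xi_0$ lies in
$F^2$ and has the same image in $E_\infty^{2,1}$ as $\xi$. Hence $\xi-[\xi_0]$ lies in $F^3$, which is the image of $H^3(\Gamma,\QZ)$. Every class
in this image vanishes on $\Gamma'$, and therefore so does $\xi$.
\end{proof}

We now finish the proof of Theorem~\ref{thm.ab}. It is enough to show that every $\alpha\in H^1(K,G)$ splits over $K_{ab}$. Dividing by the unipotent radical
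does not change $H^1$ \cite[Lemma 2.1]{cgr1}, so we may assume that $G$ is reductive. Suppose the image of $\alpha_{K_{ab}}$ under $G\to G/Z(G)$ is trivial. Then
$\alpha_{K_{ab}}$ reduces to $Z(G)$, hence to a split maximal torus, and is itself trivial. We may thus assume that $G$ is adjoint and simple.

In types $A_r$ and $C_r$, the torsor is split by any field which splits the underlying central simple algebra. By the Merkurjev--Suslin theorem \cite{ms},
$K_{ab}$ is such a field. In type $B_r$, we diagonalize the underlying quadratic form and adjoin square roots of its coefficients.

In the remaining types, Proposition~\ref{prop.rost} lifts $\alpha_{K_{ab}}$ to a $\tG$-torsor with trivial Rost invariant. For split simply connected groups
of types $G_2$, $F_4$, $E_6$ and $E_7$, the Rost invariant has trivial kernel; see \cite{garibaldi} and the references there. In type $D_r$ it is the Arason
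invariant of the associated $2r$-dimensional quadratic form $q\in I^3$; see \cite[\S31.B]{kmrt}. Its vanishing means that $q\in I^4$. For $r\le7$ we have
$\dim q<16$, so $q$ is hyperbolic by the Arason--Pfister Hauptsatz \cite{ap}. In each case $\alpha_{K_{ab}}$ is trivial. \qed

\begin{remark}
Proposition~\ref{prop.rost} holds in every type. The excluded types $E_8$ and $D_r$, $r\ge8$, are those in which the last step fails, because a torsor
with trivial Rost invariant need not be trivial.
\end{remark}

\end{document}
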